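\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cla}[thm]{Claim}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\bh{\mathbf{h}}
\def\bt{\mathbf{t}}
\def\bT{\mathbf{T}}
\def\MM{\mathcal{M}}
\def\GG{\mathcal{G}}
\def\BB{\mathcal{B}}
\def\RS{\mathcal{R}}
\def\eps{\varepsilon}
\def\TC{\operatorname{TC}}
\def\Var{\operatorname{Var}}
\def\vol{\operatorname{vol}}
\def\supp{\operatorname{supp}}

\title[The least R\'enyi entropy of a sum]{The least R\'enyi entropy of a sum of independent random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
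Madiman and Wang conjectured that generalized Gaussians minimize the R\'enyi entropy of a sum of independent random vectors with prescribed R\'enyi entropies. Jaye, Livshyts, Paouris and Pivovarov disproved this. We show that for identically distributed summands the conjecture holds up to an additive constant that is independent of the dimension, the order $p>1$ and the number of summands. For general summands in $\R^d$ the worst error is $\frac13\log d+O(1)$. For each $p$ we determine the minimal entropy up to a bounded error, uniformly in all other parameters. As $d\to\infty$ we determine it up to $o(1)$, and we show that the radial minimizers converge to densities of the form $(|x|^{-s}-1)_+^{1/(p-1)}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<\infty$ and put $q=p/(p-1)$. A random vector $X$ in $\R^d$ with density $f$ has R\'enyi entropy and R\'enyi entropy power
$$h_p(X)=h_p(f)=-q\log\|f\|_p,\qquad N_p(X)=e^{2h_p(X)/d}.$$
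The limiting case $p=1$ is the Shannon entropy $h(X)$. There the entropy power inequality says that a sum of independent vectors with given entropies has least entropy when the summands are Gaussian; see \cite{DCT}. We study the same problem for $p>1$: \emph{how small can the R\'enyi entropy of the sum be, and which distributions make it smallest?} For $n\ge2$ and $\bh=(h_1,\dots,h_n)\in\R^n$, set
$$\MM(\bh)=\inf\{h_p(X_1+\dots+X_n):\ X_i\text{ independent},\ h_p(X_i)=h_i\}.$$

Bobkov and Chistyakov \cite{BC} combined the sharp Young inequality with H\"older's inequality to prove $N_p(\sum X_i)\ge e^{-1}p^{1/(p-1)}\sum N_p(X_i)$. The same method gives the inequalities with an exponent in \cite{BM,Li}. Its optimal form is due to Ram and Sason \cite{RS}, and reads
\begin{equation}\label{RS}
\MM(\bh)\ge \RS(\bh):=\max_{\lambda}\Bigl\{\sum_i\lambda_ih_i+dA(\lambda)\Bigr\}.
\end{equation}
Here $\lambda$ ranges over probability vectors, and
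$$A(\lambda)=q\Bigl[\phi\Bigl(\frac1q\Bigr)-\sum_i\phi\Bigl(\frac{\lambda_i}q\Bigr)\Bigr],\qquad \phi(t)=\frac{t\log t-(1-t)\log(1-t)}2 .$$
Wu and Li \cite{WL} recently showed that Euclidean balls attain \eqref{RS} to leading order: for fixed $p$, $n$ and equal entropies, $\MM=\RS+o(d)$.

A \emph{generalized Gaussian} is a dilate of the density proportional to $(1-|x|^2)_+^{1/(p-1)}$. It maximizes $h_p$ under a second moment constraint \cite{LYZ}. Write $\GG(\bh)=h_p(Z_1+\dots+Z_n)$, where the $Z_i$ are independent generalized Gaussians with $h_p(Z_i)=h_i$. The following is the case $p>1$ of \cite[Conjecture IV.3]{WM}.

\begin{conj}[Madiman--Wang]\label{MW}
$\MM(\bh)=\GG(\bh)$.
\end{conj}

The analogue for $p=\infty$ is true \cite{MMX}. However, Jaye, Livshyts, Paouris and Pivovarov \cite{JLPP} disproved Conjecture \ref{MW} for $d=1$, $p=n=2$ and $h_1=h_2$. They asked what the minimizers are, and suggested that these should still be close to the generalized Gaussian.

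We determine how far the conjecture is from the truth. The answer depends on the share of the entropy power that lies outside the largest summand. Order the entropies so that $h_1\ge\dots\ge h_n$, and put
$$N_i=e^{2h_i/d},\qquad \eta=\frac{N_2+\dots+N_n}{N_1+\dots+N_n}.$$

\begin{thm}\label{main}
There is an absolute constant $C$ such that, for all $d\ge1$, $n\ge2$, $1<p<\infty$ and $\bh$,
$$0\le \GG(\bh)-\MM(\bh)\le \frac12\log\frac{1+d\eta}{1+d\eta^3}+C.$$
\end{thm}

The fraction is at most $\min(\eta^{-2},1+d^{2/3})$. So for independent identically distributed summands, where $\eta\ge1/2$, we get
$$h_p(X_1+\dots+X_n)\ge h_p(Z_1+\dots+Z_n)-C'$$
with an absolute constant $C'$. For arbitrary summands the loss is at most $\frac13\log d+C'$. The next theorem shows that Theorem \ref{main} is sharp for every $p$ and all data. In particular the loss $\frac13\log d$ does occur, at $\eta=d^{-1/3}$.

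\begin{thm}\label{value}
For each $1<p<\infty$, uniformly in $d$, $n$ and $\bh$,
\begin{align*}
\MM(\bh)&=\RS(\bh)+\tfrac12\log(1+d\eta^3)+O_p(1),\\
\GG(\bh)&=\RS(\bh)+\tfrac12\log(1+d\eta)+O_p(1).
\end{align*}
\end{thm}

In high dimensions we solve the problem up to $o(1)$. Let $\lambda$ be the maximizer in \eqref{RS}. It is unique and depends only on $p$ and the ratios of the $N_i$. Let $w_i$ be the dilate, of entropy $h_i$, of the density proportional to
$$\bigl(|x|^{-d\lambda_i/q}-1\bigr)_+^{1/(p-1)}.$$
We write $f^*$ for the symmetric decreasing rearrangement of $f$.

\begin{thm}\label{high}
Fix $p$, $n$ and $N_1,\dots,N_n$, and let $d\to\infty$. Let $\kappa$, $b$ and $\Delta$ be the explicit functions in \eqref{kappa}, \eqref{bdef} and \eqref{Delta}.
\begin{enumerate}
\item[(a)] $\MM(\bh)=\RS(\bh)+\frac12\log(\pi d)+b(\lambda)-\sum_i\kappa(\lambda_i)+o(1)$.
\item[(b)] Let $f_i=f_i^{(d)}$ be densities with $h_p(f_i)=h_i$. If
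$$h_p(f_1*\dots*f_n)=\MM(\bh)+o(1),$$
then $\|f_i^*-w_i\|_1\to0$ for every $i$. The converse holds when the $f_i$ are radially decreasing.
\item[(c)] $\GG(\bh)-\MM(\bh)\to\sum_i\Delta(\lambda_i)>0$.
\end{enumerate}
\end{thm}

For equal entropies the $w_i$ coincide, so the theorem also covers the identically distributed problem of \cite{JLPP}. For $p=n=2$ it gives
$$\sup_{f\ge0}\frac{\|f*f\|_2^2}{\|f\|_1^2\|f\|_2^2}\sim\sqrt{\frac{32}{3\pi d}}\Bigl(\frac{16}{27}\Bigr)^{d/2-1}.$$
The radially decreasing maximizers approach dilates of a multiple of $(|x|^{-d/4}-1)_+$, and the generalized Gaussian misses the supremum by a factor tending to $2187/2048$.

In Section \ref{sec:problem} we write each density as a mixture of balls and prove a sharp moment bound for the mixing variable. Section \ref{sec:coupling} gives upper bounds by a Gaussian coupling. Section \ref{sec:gain} improves Young's inequality for balls by a power of the dimension, and Section \ref{sec:large} treats large $p$ by majorization. Theorems \ref{main} and \ref{value} are deduced in Section \ref{sec:MW}, and Theorem \ref{high} is proved in Section \ref{sec:high}. We end with some remarks.

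\section{The constrained minimization problem}\label{sec:problem}

Unless stated otherwise, $C$ and $c$ are positive absolute constants and $C_p$ depends only on $p$. The unit ball has volume $\omega_d$, and $V(x)=\omega_d|x|^d$. Convolution preserves both log-concavity and the class of radially decreasing functions. Let $U_i$ be independent and uniform on centered balls of volume $e^{h_i}$, and put
$$\BB(\bh)=h_p(U_1+\dots+U_n).$$
Adding $t$ to every $h_i$ is a dilation, and adds $t$ to each of $\MM$, $\GG$, $\RS$ and $\BB$.

\subsection*{Young's inequality}
For a probability vector $\lambda$ we write $\theta_i=\lambda_i/q$. The sharp Young inequality \cite{Be,BL} states that
\begin{equation}\label{young}
\|f_1*\dots*f_n\|_p\le e^{-dA(\lambda)/q}\prod_i\|f_i\|_{1/(1-\theta_i)} .
\end{equation}
For densities $\|f_i\|_{1/(1-\theta_i)}\le\|f_i\|_p^{\lambda_i}$, which gives \eqref{RS}.

The function $A$ is strictly concave (compare \cite{RS}). Indeed, $\phi''(t)=(1-2t)/(2t(1-t))$, so only the case where one $\theta_i$, say $\theta_1$, exceeds $1/2$ needs an argument. Since $1/\phi''$ is increasing and superadditive on $(0,1/2)$, we then have $\sum_{i\ge2}1/\phi''(\theta_i)<1/|\phi''(\theta_1)|$. By Cauchy--Schwarz, $\sum\phi''(\theta_i)v_i^2>0$ whenever $v\ne0$ and $\sum v_i=0$.

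As $\phi'(0)=-\infty$, the maximizer in \eqref{RS} has positive entries. It is characterized by
\begin{equation}\label{lambda}
N_i\ \text{ is proportional to }\ \theta_i(1-\theta_i).
\end{equation}
Thus the $\lambda_i$ are ordered like the $h_i$. Since $1/p\le1-\theta_i\le1$, we also have
\begin{equation}\label{eta}
\eta/p\le 1-\lambda_1\le p\eta,
\end{equation}
and this does not require $h_1$ to be the largest entry.

Let $X'=(X_1',\dots,X_n')$ be a possibly dependent family with marginal densities $g_i$. Denote by $\TC(X')$ the relative entropy of its law with respect to the product of its marginals. For any densities $f_i$,
\begin{equation}\label{var}
h_p(f_1*\dots*f_n)\le h\Bigl(\sum X_i'\Bigr)+q\TC(X')+q\sum_i D(g_i\|f_i).
\end{equation}
To see this, let $F=f_1*\dots*f_n$ and let $g$ be the density of $\sum X_i'$. Jensen's inequality gives $\log\int F^p\ge\int g\log(F^p/g)$, that is, $h_p(F)\le h(g)+qD(g\|F)$. Now use data processing.

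Suppose that the $g_i$ are Gaussian, and take $f_i\propto g_i^{1-\theta_i}$. Then $D(g_i\|f_i)=-\theta_ih(g_i)-\log\|f_i\|_{1/(1-\theta_i)}$. So \eqref{young} and \eqref{var} give the known entropic form of Young's inequality (see \cite{CC}):
\begin{equation}\label{entyoung}
h\Bigl(\sum X_i'\Bigr)+q\TC(X')\ge\sum_i\lambda_ih(X_i')+dA(\lambda).
\end{equation}

\subsection*{Mixtures of balls}
Replacing each $f_i$ by $f_i^*$ preserves $h_p(f_i)$ and does not increase the entropy of the sum \cite{WM}. If $X$ has a radially decreasing density, the layer cake formula gives
$$X=e^{-T/d}U\quad\text{in law}.$$
Here $U$ is uniform on the centered ball of volume $e^{h_p(X)}$ and $T$ is an independent real random variable. We call $T$ the \emph{mixing variable} of $X$. Its law does not change when $X$ is dilated. For independent radially decreasing $X_i$ with entropies $h_i$ and mixing variables $T_i$, Minkowski's inequality yields
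\begin{equation}\label{mink}
e^{-h_p(X_1+\dots+X_n)/q}\le\E\, e^{-\BB(\bh-\bT)/q},\qquad \bT=(T_1,\dots,T_n).
\end{equation}
Since $V(U)$ is uniform on $(0,e^{h_p(X)})$, we have for $0<\theta<1$
\begin{equation}\label{TV}
\E e^{\theta T}=(1-\theta)\,e^{\theta h_p(X)}\,\E V(X)^{-\theta}.
\end{equation}
H\"older's inequality on the ball of volume $e^{h_p(X)-t}$ gives
\begin{equation}\label{tail}
\Prob(T\ge t)\le e^{-t/q}.
\end{equation}

For $0<\lambda<1$ put $\theta=\lambda/q$, $m=q(1-\lambda)/\lambda$ and
\begin{equation}\label{kappa}
\kappa(\lambda)=q\log\frac{1-\theta}{1-\lambda}+\lambda\log\frac{m^q\,\Gamma(m)\Gamma(q)}{q^{q-1}\,\Gamma(m+q)} .
\end{equation}
The next lemma is a negative moment version of the moment-entropy inequalities of \cite{LYZ}, and is proved in the same way.

\begin{lem}\label{moment}
Every mixing variable satisfies $q\log\E e^{\theta T}\le\kappa(\lambda)$. Equality holds for the density $w\propto(V^{-\theta}-1)_+^{q-1}$. If equality is approached along a sequence of radially decreasing densities $f$ with $h_p(f)=h_p(w)$, in any dimensions, then $\|f-w\|_1\to0$. Moreover,
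\begin{equation}\label{kappabound}
\kappa(\lambda)\le\lambda\Bigl(\frac12\log q+\log\frac{1-\theta}{1-\lambda}+C\Bigr).
\end{equation}
\end{lem}

\begin{proof}
Regard radial densities as densities in the variable $V\in(0,\infty)$. This removes the dimension. Dilate $f$ so that $\|f\|_p=\|w\|_p$, and write $(V^{-\theta}-1)_+=aw^{p-1}$. Then
$$\int f\,(V^{-\theta}-1)\le a\int fw^{p-1}\le a\int w^p=\int w\,(V^{-\theta}-1).$$
Under $w$, the variable $V^\theta$ has the law $\mathrm{Beta}(m+1,q)$. This gives $\int wV^{-\theta}=1/(1-\lambda)$ and shows that $h_p(w)$ is the last logarithm in \eqref{kappa}. The inequality now follows from \eqref{TV}.

If equality is approached, then $\int fw^{p-1}\to\int w^p$, so $f\to w$ in $L^p$ by uniform convexity. The support of $w$ has measure one, so $\|f-w\|_1=2\int(w-f)_+\to0$.

Let $\mu(x)=\log\Gamma(x)-(x-\frac12)\log x+x-\frac12\log2\pi$ be the remainder in Stirling's formula, which is positive and decreasing. Then
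$$\frac{\kappa(\lambda)}\lambda=\frac{\log(1-\theta)}\theta+\frac12\log\frac{2\pi q}{1-\lambda}+\mu(q)+\mu(m)-\mu(m+q).$$
Since $\mu(m)\le\mu(1-\lambda)\le\frac12\log\frac1{1-\lambda}+C$, we obtain \eqref{kappabound}.
\end{proof}

\subsection*{Generalized Gaussians}
Let $Z$ be a generalized Gaussian. When its support is the unit ball, $|Z|^2$ has the law $\mathrm{Beta}(d/2,q)$. Hence
\begin{equation}\label{Zvar}
\Var|Z|^2=\frac{2q}{d(d/2+q+1)}\,(\E|Z|^2)^2 .
\end{equation}
If $W$ is Gaussian with the same covariance as $Z$, a direct computation gives
\begin{equation}\label{Zent}
h(W)-h_p(Z)=\tfrac12\log\bigl(1+\tfrac d{2q}\bigr)-\mu(q)+\mu\bigl(q+\tfrac d2\bigr)\le\tfrac12\log\bigl(1+\tfrac d{2q}\bigr).
\end{equation}
We also need the bounds
\begin{equation}\label{Zsupp}
\log\vol(\supp Z)\le h_p(Z)+q,\qquad \E V(Z)^{-1/q}\le p^qe^{-h_p(Z)/q}.
\end{equation}
The first follows from \eqref{Zent} and $\omega_d\le(2\pi e/d)^{d/2}(\pi d)^{-1/2}$. For the second, let the support be the unit ball. The substitution $u=v^p$ in the Beta integral and the bound $1-v^p\le p(1-v)$ give $\E|Z|^{-d/q}\le p^q$, and $\omega_d\ge e^{h_p(Z)}$.

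\section{A Gaussian coupling}\label{sec:coupling}

In this section $h_1$ need not be the largest entry of $\bh$, and $\eta=1-N_1/\sum N_i$. Let $\lambda$ be the maximizer in \eqref{RS}. Put $\theta_0=1/p$, so that $\theta_0+\dots+\theta_n=1$, and let
$$\sigma_i^2=\theta_i(1-\theta_i)\quad(0\le i\le n),\qquad\sigma^2=\sigma_1^2+\dots+\sigma_n^2 .$$
Let $W=(W_1,\dots,W_n)$ be centered Gaussian with $\operatorname{Cov}(W_i,W_j)=(\theta_i\delta_{ij}-\theta_i\theta_j)I_d$. Then $W_0=W_1+\dots+W_n$ has covariance $\sigma_0^2I_d$. The matrix $(\theta_i\delta_{ij}-\theta_i\theta_j)$ has determinant $\theta_0\theta_1\cdots\theta_n$, and it follows that
\begin{equation}\label{equality}
h(W_0)+q\TC(W)=\sum_{i=1}^n\lambda_ih(W_i)+dA(\lambda).
\end{equation}
The ratio $\varrho=\sigma^2/\sigma_0^2$ is at most $p$. It is at most $5$ if $\eta\le1/5$, because the negative correlations give $\sigma_0\ge\sigma_1-\sqrt\eta\,\sigma$.

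By \eqref{lambda} we may dilate so that $\E|Z_i|^2=d\sigma_i^2$. Let $\Theta$ be the radially increasing map that sends a standard Gaussian vector $G$ to the generalized Gaussian $Z$ with $\E|Z|^2=d$. Put $Z_i'=\sigma_i\Theta(W_i/\sigma_i)$, which has the law of $Z_i$. Finally, let $0\le L\le\sqrt d$ and $\zeta=e^{\tau/d}$, where $\tau$ is independent of $W$ and uniform on $[-L,L]$.

\begin{lem}\label{coupling}
Let $X'=(\zeta Z_1',Z_2',\dots,Z_n')$, and let $S'$ be the sum of its entries. Then
$$h(S')+q\TC(X')\le\RS(\bh)+\frac12\log\Bigl(1+\frac{d\eta+L^2}q\Bigr)+C\varrho .$$
\end{lem}

\begin{proof}
We estimate the mean and the variance of $|S'|^2$. Write $Y=Z_2'+\dots+Z_n'$ and $S=Z_1'+Y$.

\begin{cla}\label{lip}
The map $\Theta$ is $\sqrt e$-Lipschitz.
\end{cla}

Write $|\Theta(x)|=t(|x|)$. For $a>0$, the logarithm of the ratio of the densities of $Z$ and $aG$ is concave in $|x|^2$. Hence $\Prob(|Z|\le u)-\Prob(a|G|\le u)$ changes sign at most once, from negative to positive. As $a$ is arbitrary, $t(r)/r$ is nonincreasing, so $0\le t'(r)\le t(r)/r\le t'(0)$. The density of $Z$ at the origin is at least $e^{-h(Z)}\ge(2\pi e)^{-d/2}$. Therefore $t'(0)\le\sqrt e$, which proves the claim.

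Let $\rho_{ij}\le0$ be the correlation of $W_i$ and $W_j$, for $1\le i\ne j\le n$. Since $\Theta$ is odd, its Hermite expansion gives
$$\E\, Z_i'\cdot Z_j'=d\sigma_i\sigma_j\sum_{k\text{ odd}}a_k\rho_{ij}^k\le a_1\E\, W_i\cdot W_j,$$
where $a_k\ge0$ and $a_1=(\E\,\Theta(G)\cdot G/d)^2\le1$. Both $|G|$ and $|Z|$ have second moment $d$ and fourth moment at most $d(d+2)$. By H\"older's inequality their means are at least $d/\sqrt{d+2}$. Also $\E\,\Theta(G)\cdot G\ge\E|Z|\,\E|G|$, because $t$ is increasing. Thus $a_1\ge1-4/d$, and
$$\E|S|^2\le d\sigma_0^2+4\sigma^2,\qquad \E|S|^2\le d\sigma^2,\qquad\E|Y|^2\le d\eta\sigma^2.$$
Both $\E\zeta$ and $\E\zeta^2$ equal $1+O(1/d)$. Hence
\begin{equation}\label{mean}
\E|S'|^2\le m_2:=d\sigma_0^2(1+C\varrho/d).
\end{equation}

A correlation matrix with nonpositive off-diagonal entries has norm at most $2$. To see this, test its positivity on the vector of absolute values. The Gaussian Poincar\'e inequality and Claim \ref{lip} therefore give
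$$\Var\bigl(|S|^2-|Z_1'|^2\bigr)\le8e\bigl(\sigma_1^2\,\E|Y|^2+\eta\sigma^2\,\E|S|^2\bigr)\le Cd\eta\sigma^4 .$$
In the same way, $Z_1'\cdot Y$ and $|Z_1'|^2$ have $L^2$ norm at most $Cd\sigma^2$. Since $|\zeta-1|\le CL/d$, the $L^2$ norm of $|S'|^2-|S|^2$ is at most $CL\sigma^2$. Together with \eqref{Zvar} this gives
\begin{equation}\label{variance}
v:=\Var|S'|^2\le Cd\sigma^4\Bigl(\eta+\frac q{d+q}+\frac{L^2}d\Bigr).
\end{equation}

The vector $S'$ is rotationally invariant. For $d\ge2$, polar coordinates, Jensen's inequality and the maximal entropy of the Gaussian give
\begin{align*}
h(S')&=h(|S'|^2)+\log\frac{\pi^{d/2}}{\Gamma(d/2)}+\Bigl(\frac d2-1\Bigr)\E\log|S'|^2\\
&\le\frac d2\log\frac{2\pi em_2}d+\frac12\log\frac{edv}{2m_2^2}.
\end{align*}
By \eqref{mean} and \eqref{variance},
$$h(S')\le h(W_0)+\frac12\log\Bigl(\eta+\frac q{d+q}+\frac{L^2}d\Bigr)+C\varrho.$$
For $d=1$ this follows from \eqref{mean} alone. By data processing, $\TC(X')\le\TC(W)$. Now apply \eqref{equality} and \eqref{Zent}.
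\end{proof}

\begin{prop}\label{upper}
We have
\begin{align}
\GG(\bh)&\le\RS(\bh)+\tfrac12\log(1+d\eta/q)+C_p,\label{Gup}\\
\MM(\bh)&\le\RS(\bh)+\tfrac12\log(1+d\eta^3)+C_p.\label{Mup}
\end{align}
The constant in \eqref{Gup} is absolute if $p\le2$ or $\eta\le1/5$.
\end{prop}

\begin{proof}
For \eqref{Gup}, use \eqref{var} and Lemma \ref{coupling} with $L=0$.

Now let $1\le L\le\sqrt d$, let $g$ be the density of $\zeta Z_1'$, and let $f_1\propto g^{1/p}$. Then $qD(g\|f_1)=h_p(f_1)-h(g)$. The number $s=h_p(f_1)-h_1$ depends only on $d$, $p$ and $L$. By \eqref{Zsupp} we have $s\le L+q$. Writing $V=V(\zeta Z_1')=e^\tau V(Z_1')$, we also get from \eqref{Zsupp} and Jensen's inequality that
$$h(g)=h(\log V)+\E\log V\ge\log L+h_1-C_p .$$
In particular $s\ge-C_p$.

Put $\tilde\bh=\bh+se_1$. Apply \eqref{var} to $f_1$ and the densities of $Z_2,\dots,Z_n$. Lemma \ref{coupling} and the inequality $\RS(\tilde\bh)\ge\RS(\bh)+\lambda_1s$ give
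$$\MM(\tilde\bh)\le\RS(\tilde\bh)+\frac12\log\Bigl(1+\frac{1+d\eta}{L^2}\Bigr)+(1-\lambda_1)s+C_p .$$
Given any $\tilde\bh$, with parameter $\tilde\eta$, choose $L=\min(1/\tilde\eta,\sqrt d)$ and $\bh=\tilde\bh-se_1$. Since $|s|\le C_pd$, we have $\eta\le C_p\tilde\eta$. Then $(1-\lambda_1)s\le C_p$ by \eqref{eta}, and $d\eta/L^2\le C_p(1+d\tilde\eta^3)$. This proves \eqref{Mup} for $\tilde\bh$.
\end{proof}

\section{A gain in Young's inequality}\label{sec:gain}

In this section $1<p\le p_0$, and all constants may depend on $p_0$. They do not depend on $p$, and in particular they stay bounded as $p\to1$.

\begin{prop}\label{gain}
There are $C_0$ and $C$ with the following property. Let $\lambda$ be a probability vector with positive entries, of which $\lambda_1$ is the largest, and suppose that $d(1-\lambda_1)\ge C_0q$. Then for every $\bh\in\R^n$, ordered or not,
$$\BB(\bh)\ge\sum_i\lambda_ih_i+dA(\lambda)+\tfrac12\log\bigl(d(1-\lambda_1)\bigr)-C.$$
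\end{prop}

The gain comes from the angle between two partial sums. We first compute it for two spheres. We then show that forming the partial sums costs only a constant, however many terms they have. Below, the $\xi_i$ are independent and uniform on the unit sphere.

\begin{lem}\label{spheres}
Let $\lambda_1+\lambda_2=1$, $d\lambda_i>1$ and $d\ge C_0q$. For all $R_1,R_2>0$,
$$h_p(R_1\xi_1+R_2\xi_2)\ge\sum_i\lambda_i\log(\omega_dR_i^d)+dA(\lambda)+\tfrac12\log(d\lambda_1\lambda_2)-C.$$
\end{lem}

\begin{proof}
The variable $u=\xi_1\cdot\xi_2$ has density $c_d(1-u^2)^{(d-3)/2}$, where $c_d\le\sqrt{d/2\pi}$. At a point $z$ with $|z|^2=R_1^2+R_2^2+2R_1R_2u$, the density of the sum is
$$F(z)=\frac{c_d(1-u^2)^{(d-3)/2}}{d\,\omega_dR_1R_2|z|^{d-2}}.$$
Put $\lambda_i'=(d\lambda_i-1)/(d-2)$, $q'=q(d-3)/(d-2)$ and
$$\Lambda(u)=\frac{q'}2\log(1-u^2)+\sum_i\lambda_i'\log R_i-\log|z|.$$
If $C_0$ is large, then $1/q'\le1-1/(2p_0)$. Computing $\int F^p$ as the expectation of $F^{p-1}$, we find
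$$\bigl(\omega_dR_1^{d\lambda_1}R_2^{d\lambda_2}\bigr)^{p-1}\int F^p=\Bigl(\frac{c_d}d\Bigr)^{p-1}c_d\int_{-1}^1e^{(p-1)(d-2)\Lambda(u)}\,du .$$

Let $A'$ be the function $A$ with $q'$ in place of $q$. Apply \eqref{entyoung} to two real Gaussians with standard deviations $R_1,R_2$ and correlation $u$. This gives $\Lambda\le-A'(\lambda')$. The function $\log(1-u^2)-\log|z|^2$ is concave in $u$, because $R_1^2+R_2^2\ge2R_1R_2$. Hence $\Lambda''\le-(q'-1)$, and $(p-1)(d-2)\Lambda''\le-(d-2-p)$. Comparing with a Gaussian integral, we obtain
$$h_p(F)\ge\sum_i\lambda_i\log(\omega_dR_i^d)+(d-2)A'(\lambda')+\frac12\log d-\frac{q-1}2\log\frac d{d-2-p}.$$
The last term is bounded, since $d\ge C_0q$.

It remains to compare $(d-2)A'(\lambda')$ with $dA(\lambda)$. Write $H(\lambda)=-\sum\lambda_i\log\lambda_i$. The difference $A-H/2$ is a smooth function of $(1/q,\lambda_1)\in[0,1)\times[0,1]$. These parameters move by $O(1/d)$, so this part contributes $O(1)$. Finally, $x\log x-(x-1)\log(x-1)\ge\log x$ for $x>1$, and therefore
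$$(d-2)H(\lambda')-dH(\lambda)\ge\log(\lambda_1\lambda_2)-2.\qedhere$$
\end{proof}

\begin{lem}\label{negative}
Let $\theta_i>0$ have sum $\theta\le1-1/p_0$, and let $d\ge4p_0$. If $R_i>0$ and $S=\sum R_i\xi_i$, then
$$\log\E|S|^{-d\theta}\le-\sum_id\theta_i\log R_i+d\Bigl(\sum_i\phi(\theta_i)-\phi(\theta)\Bigr)+C\theta .$$
\end{lem}

\begin{proof}
We may assume that there are at least two summands. Put $s=d\theta$ and $\psi(t)=\log\E|S|^{-t}$. We first show that
\begin{equation}\label{psi}
0\le\psi''(t)\le\frac1{d-2-t}\le\frac{2p_0}d\qquad(t\le s).
\end{equation}
The projection of $\xi_i$ onto $\R^{d-2}$ is uniform on the unit ball. So the projection $\bar S$ of $S$ has a radial log-concave density $F$, and
$$\frac{d-2}{d-2-t}\,\E|S|^{-t}=\E|\bar S|^{-t}=(d-2)\,\omega_{d-2}\int_0^\infty r^{d-3-t}F(r)\,dr .$$
By a theorem of Borell \cite{Bo}, $u\mapsto\Gamma(u)^{-1}\int_0^\infty r^{u-1}F(r)\,dr$ is log-concave on $(0,\infty)$ for every integrable log-concave $F$. Thus $\psi(t)-\log\Gamma(d-1-t)$ is concave, and \eqref{psi} follows.

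Let $Q$ be the law of $(\xi_i)$ reweighted by $|S|^{-s}e^{-\psi(s)}$. By \eqref{psi},
\begin{align*}
\log\E_Q|S|^2&=\psi(s-2)-\psi(s)\le-2\psi'(s)+C/d,\\
\log\sum R_i^2&=\psi(-2)\le-2\psi'(-2)\le-2\psi'(s)+C .
\end{align*}
Now sample $(\xi_i)$ from $Q$ and set $X_i'=R_i\rho_i\xi_i$, where the $\rho_i$ are copies of $|G|/\E|G|$, independent of each other and of $(\xi_i)$. By rotational invariance, $Q$ has uniform marginals. So $X_i'$ is Gaussian, with $h(X_i')\ge\frac d2\log(2\pi eR_i^2/d)$, and $\TC(X')=s\psi'(s)-\psi(s)$. Since $\Var\rho_i\le2/d$,
$$\E\Bigl|\sum X_i'\Bigr|^2=\E_Q|S|^2+\Var(\rho_1)\sum R_i^2\le e^{-2\psi'(s)+C/d}.$$
It follows that $h(\sum X_i')\le\frac d2\log(2\pi e/d)-d\psi'(s)+C$. Insert these estimates into \eqref{entyoung}, with $q=1/\theta$ and $\lambda_i=\theta_i/\theta$. The terms containing $\psi'(s)$ cancel, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gain}]
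Split the indices into two sets $I$ and $J$, with total weights $\lambda_I$ and $\lambda_J$. If $\lambda_1\ge1/3$, take $I=\{1\}$. Otherwise choose $I$ with $1/3\le\lambda_I\le2/3$. In both cases $\lambda_I\lambda_J\ge\frac29(1-\lambda_1)$.

Let $S_I$ and $S_J$ be the corresponding partial sums of the $U_i$. Condition on their lengths. Minkowski's inequality and Lemma \ref{spheres} give
\begin{align*}
\BB(\bh)\ge{}&\log\omega_d+dA(\lambda_I,\lambda_J)+\tfrac12\log(d\lambda_I\lambda_J)-C\\
&-q\log\E|S_I|^{-d\lambda_I/q}-q\log\E|S_J|^{-d\lambda_J/q}.
\end{align*}
Apply Lemma \ref{negative} to both expectations, conditionally on the lengths $R_i=|U_i|$. The terms $\phi(\lambda_I/q)$ and $\phi(\lambda_J/q)$ cancel, leaving $dA(\lambda)$. To finish, note that $\E V(U_i)^{-\theta_i}=e^{-\theta_ih_i}/(1-\theta_i)$ and $-q\sum\log(1-\theta_i)\le p$.
\end{proof}

\section{Large orders}\label{sec:large}

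The constants of the last section deteriorate as $p\to\infty$. For large $p$ we compare with balls directly.

\begin{prop}\label{large}
If $p\ge2$, then $\GG(\bh)\le\BB(\bh)+2$ and $\MM(\bh)\ge\BB(\bh)-\log(1/\eta)-C$.
\end{prop}

We use the following duality. If $F$ is radially decreasing, then $\|F\|_p$ is the maximum of $\int FH$ over radially decreasing $H$ with $\|H\|_q=1$. For such $H$, and independent radially decreasing summands, $\E H(\sum X_i)$ equals $\E K(X_1)$ and also $\E\tilde K(X_1+X_2)$, where $K$ and $\tilde K$ are radially decreasing. In particular, replacing a ball by a mixture of smaller balls cannot increase the entropy of the sum. Together with \eqref{Zsupp} this gives $\GG\le\BB+q$, which is the first assertion of the proposition.

The next lemma is a version for balls of a theorem of Yu \cite{Yu} on weighted sums of positive random variables.

\begin{lem}\label{schur}
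For every $p>1$, the function $\BB$ is nondecreasing in each variable and Schur-convex.
\end{lem}

\begin{proof}
Monotonicity was noted above. Let $U,U'$ be independent and uniform on the unit ball. By duality it suffices to show that $\Prob(|e^tU+e^{-t}U'|\le a)$ is nonincreasing in $t\ge0$, for each $a$. Condition on the two directions and on the product $|U||U'|$. Then $y=\log(|U|/|U'|)$ is uniform on a symmetric interval, and
$$|e^tU+e^{-t}U'|^2=2|U||U'|\cosh(y+2t)+2U\cdot U'.$$
The event in question says that $y+2t$ lies in a fixed symmetric interval. Its probability is nonincreasing in $t\ge0$.
\end{proof}

\begin{lem}\label{largest}
Let $p\ge2$. There is an absolute $c\in(0,1)$ such that, with $\eps=c\eta/p$,
$$\BB(\bh-te_1)\ge\BB(\bh)-(1-\eps)t-C\qquad\text{for all }t\ge0.$$
\end{lem}

\begin{proof}
Dilate so that $U=U_1$ is uniform on the unit ball, with density $u$. Let $Y=U_2+\dots+U_n$ have density $\nu$, and let $r^2$ be the sum of the squared radii of these balls. Then $r^2\ge\eta$. Put $\beta(s)=h_p(U+sY)$, so that $\BB(\bh-te_1)=\beta(e^{t/d})-t$. We must show that
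\begin{equation}\label{beta}
\beta(s)\ge\beta(1)+\eps d\log s-C\qquad(s\ge1).
\end{equation}
The inequality of Bobkov and Chistyakov \cite{BC}, in the limit of infinite order, gives
\begin{equation}\label{sup}
\|\nu\|_\infty\le(\sqrt e/r)^d/\omega_d .
\end{equation}
Since $r^2(s^2-1)\ge2\eta\log s$, inequality \eqref{beta} follows from the next two claims.

\begin{cla}
The function $\beta(s)-\frac d2\log s$ is nondecreasing where $sr\ge216$.
\end{cla}

Let $R\le r/216$, let $F$ be the density of $RU+Y$, and let $H=(F/\|F\|_p)^{p-1}$. The function $K=\nu*H$ is radial, continuous and log-concave. Choose $a$ such that $K=e^{-d}K(0)$ on the sphere of radius $a$. Then $K\ge e^{-d}K(0)$ inside this sphere, and $K(x)\le e^{-d|x|/a}K(0)$ outside it. Hence
$$\int_{|x|>8a}K\le K(0)e^{-4d}\int e^{-d|x|/2a}\,dx\le K(0)e^{-4d}\omega_d(2a)^d\le\int_{|x|\le a}K .$$
So the ball of radius $8a$ carries at least half of the mass of $K$. As $K\le\|\nu\|_\infty\int K$, the bound \eqref{sup} gives $a\ge r/27$.

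By concavity, $\log K$ is $(2d/a)$-Lipschitz on the ball of radius $a/2$. Therefore, for $R<R'\le a/2$,
$$e^{-h_p(R'U+Y)/q}\ge\E K(R'U)\ge e^{-2d(R'-R)/a}\,\E K(RU),$$
and $\E K(RU)=\|F\|_p$. Thus the upper right derivative of the continuous function $h_p(RU+Y)$ with respect to $\log R$ is at most $54qdR/r\le d/2$. Since $\beta(s)=h_p(U/s+Y)+d\log s$, the claim follows.

\begin{cla}
If $1\le s\le216/r$, then $\beta(s)\ge\beta(1)+cdr^2(s^2-1)/p-C$.
\end{cla}

Let $F$ be the density of $U+sY$. By Markov's inequality, half of its mass lies in a ball of absolute radius $C_1\ge216$. Hence $\|F\|_p\ge\frac12C_1^{-d}\|u\|_p$. Put $c_1=1/(8C_1)$. By \eqref{sup},
$$\Prob(|Y|<c_1r)\,\|u\|_p\le\tfrac12\|F\|_p .$$
Let $Y'$ be independent and uniform on the ball of radius $\delta=c_1r\sqrt{s^2-1}\le1$; we may assume that $s>1$. If $|y|\ge c_1r$ and $y\cdot Y'\le0$, then $|y+Y'|\le s|y|$. Let $H$ be dual to $F$ as before, and let $K=u*H$. This function is radially decreasing and bounded by $\|u\|_p$. Therefore
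$$\|F\|_p=\E K(sY)\le2\,\E K(Y+Y')+\tfrac12\|F\|_p ,$$
which gives $\beta(s)\ge h_p(U+Y+Y')-q\log4$.

We now apply \eqref{RS} to the two summands $U+Y$ and $Y'$. For two summands with $N_2\le N_1$, \eqref{eta} gives $\partial\RS/\partial h_2=\lambda_2\ge N_2/(2pN_1)$. Also $\RS\ge h_1$. Integrating in $h_2$, we get $\RS\ge h_1+dN_2/(4pN_1)$. In our case $c\delta^2\le N_2/N_1\le1$, because $\E|U+Y|^2\le C$. This proves the claim and the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{large}]
It remains to bound $\MM$ from below. Let the $T_i$ be as in \eqref{mink}, let $T_i^+$ be their positive parts, and put
$$T^*=\max_{2\le k\le n}\frac{T_2^++\dots+T_k^+}k .$$
Write $T_1^+=t+t'$, where $t=\min(T_1^+,h_1-h_2)$. Define
$$a=\bh-te_1,\qquad a'=\bh-\bT^++(T^*+t'/2)(1,\dots,1).$$
The vector $a$ is decreasing, and $\sum_{i\le k}a_i'\ge\sum_{i\le k}a_i$ for $k\ge2$. Moreover $\max_ia_i'\ge a_1$. This is clear if $t'=0$, and if $t'>0$ it follows from the case $k=2$, since then $a_1=a_2$. Thus $a'$ weakly majorizes $a$. By Lemma \ref{schur}, $\BB(a')\ge\BB(a)$; see \cite[3.A.8]{MOA}. Since $\eps\le1/2$, Lemma \ref{largest} now gives
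$$\BB(\bh-\bT)\ge\BB(\bh-\bT^+)\ge\BB(\bh)-(1-\eps)T_1^+-T^*-C.$$

By \eqref{tail}, each $T_i^+/q$ is stochastically dominated by a standard exponential variable. So for $x\ge3$,
$$\Prob(T^*>qx)\le\sum_{k\ge2}4^{k-1}e^{-3kx/4}\le Ce^{-3x/2},$$
and $\E e^{T^*/q}\le C$. By Lemma \ref{moment} and $q\le2$,
$$q\log\E e^{(1-\eps)T_1^+/q}\le\log\frac{1/p+\eps}\eps+C\le\log\frac1\eta+C .$$
As $T_1$ and $T^*$ are independent, \eqref{mink} completes the proof.
\end{proof}

\section{On the Madiman--Wang conjecture}\label{sec:MW}

Let $p\le p_0$, and let $\lambda$ be the maximizer in \eqref{RS}. We claim that
\begin{align}
\MM(\bh)&\ge\RS(\bh)+\tfrac12\log(1+d\eta/q)-\log(1/\eta)-C(p_0),\label{Mlow}\\
\GG(\bh)&\ge\RS(\bh)+\tfrac12\log(1+d\eta)-C_p.\label{Glow}
\end{align}
If $d(1-\lambda_1)<C_0q$, both follow from \eqref{RS} and \eqref{eta}. Otherwise, apply Proposition \ref{gain} to $\bh-\bT$ in \eqref{mink}. For radially decreasing summands this gives
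$$h_p\Bigl(\sum X_i\Bigr)\ge\RS(\bh)+\frac12\log(d\eta)-q\sum_i\log\E e^{\theta_iT_i}-C(p_0).$$
By Lemma \ref{moment},
$$q\sum_i\log\E e^{\theta_iT_i}\le\frac12\log q+\log\frac1{1-\lambda_1}+C,$$
and \eqref{Mlow} follows. For generalized Gaussians, Jensen's inequality, \eqref{TV} and \eqref{Zsupp} give $\E e^{\theta_iT_i}\le(\E e^{T_i/q})^{\lambda_i}\le p^{q\lambda_i}$. This proves \eqref{Glow}.

\begin{proof}[Proof of Theorem \ref{value}]
The upper bounds are Proposition \ref{upper}. The lower bound for $\GG$ is \eqref{Glow}. For $\MM$, use \eqref{RS} when $d\eta^3\le1$, and \eqref{Mlow} otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first note that $\GG-\MM\le\log(1/\eta)+C$. For $p\le2$ this follows from \eqref{Gup} and \eqref{Mlow} with $p_0=2$. For $p\ge2$ it is Proposition \ref{large}.

We also have $\GG-\MM\le\frac12\log(1+d\eta)+C$. For $\eta\le1/5$ this follows from \eqref{Gup} and \eqref{RS}, and for $\eta>1/5$ it follows from the first bound.

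Use the first bound when $d\eta^3\ge1$, and the second when $d\eta^3<1$.
\end{proof}

\section{The minimizers in high dimensions}\label{sec:high}

We keep the notation $W$, $\theta_i$, $\sigma_i$ of Section \ref{sec:coupling}. Let $\Sigma=(\Sigma_{ij})_{0\le i,j\le n}$ be the matrix of squared correlations of $W_0,\dots,W_n$:
$$\Sigma_{ii}=1,\qquad\Sigma_{ij}=\frac{\theta_i\theta_j}{(1-\theta_i)(1-\theta_j)}\quad(i\ne j).$$
This is the Gram matrix of the tensors $v_i\otimes v_i$ for certain unit vectors $v_i\in\R^n$. Here $v_1,\dots,v_n$ form a basis, in which every coordinate of $v_0$ is nonzero. Since $n\ge2$, the tensors are linearly independent, and $\Sigma$ is invertible. Put $\alpha=(\Sigma^{-1})_{00}\ge1$ and
\begin{equation}\label{bdef}
b(\lambda)=q\sum_{i=1}^n\log(1-\theta_i)+\frac q2\log\det\Sigma+\frac{q-1}2\log\bigl(1+p(\alpha-1)\bigr).
\end{equation}
We abbreviate $\RS^+(\bh)=\RS(\bh)+\frac12\log(\pi d)+b(\lambda)$.

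\begin{lem}\label{local}
Fix $p$ and $n$, and let $d\to\infty$. Suppose that the maximizer in \eqref{RS} for $\bh=\bh^{(d)}$ converges to a vector $\lambda$ with positive entries. Then $\BB(\bh)=\RS^+(\bh)+o(1)$. Moreover, let $X_i$ be independent and radially decreasing with entropies $h_i$, and suppose that their mixing variables converge in law to finite limits $T_i^\infty$. Then
\begin{equation}\label{reverse}
h_p\Bigl(\sum X_i\Bigr)\le\RS^+(\bh)-q\sum_i\log\E e^{\theta_iT_i^\infty}+o(1).
\end{equation}
\end{lem}

\begin{proof}
Put $k=d/2$, and define $W$ using the maximizer for $\bh^{(d)}$. Dilate so that $U_i$ has squared radius $d\sigma_i^2$. By Stirling's formula,
\begin{equation}\label{stirling}
h_i=h(W_i)-\tfrac12\log(2\pi k)+o(1).
\end{equation}
Let $y_i=|W_i|^2/(2\sigma_i^2)-k$ for $0\le i\le n$. In these variables $W$ has density $\exp(-h(W)-\sum_{i=0}^n(1-\theta_i)y_i)$, and $W_0$ has density $\gamma=\exp(-h(W_0)-y_0)$.

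Let $\varphi_d$ be the density of $(y_0,\dots,y_n)/\sqrt k$, and let $\chi_d$ be that of $y_0/\sqrt k$. By the central limit theorem, the vector converges in law to $N(0,\Sigma)$. Its characteristic function at $s\in\R^{n+1}$ has modulus
$$\det\Bigl(I+\frac1k\Bigl(\sum s_iv_i\otimes v_i\Bigr)^2\Bigr)^{-d/4}\le(1+c|s|^2/d)^{-d/4},$$
where $c$ depends on $\lambda$ and $p$. By Fourier inversion, $\varphi_d$ and $\chi_d$ converge uniformly to the corresponding Gaussian densities.

Let $F_{\bt}$ be the density of the sum of independent uniform vectors on centered balls of volumes $e^{h_i-t_i}$. The $i$-th ball is given by $y_i\le\tau_i:=k(e^{-t_i/k}-1)$. Take the ratio of the joint density of these vectors to the density of $W$, and average it given $W_0=z$. With $x=y_0(z)/\sqrt k$, this gives
\begin{align*}
F_{\bt}(z)={}&\gamma(z)^{1/p}\,k^{-n/2}\exp\Bigl(h(W)-\frac{h(W_0)}q+\sum_{i=1}^n(t_i-h_i)\Bigr)\\
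&\times\int_{\{y_i\le\tau_i,\ 1\le i\le n\}}e^{\sum_{i\ge1}(1-\theta_i)y_i}\,\frac{\varphi_d(x,y/\sqrt k)}{\chi_d(x)}\,dy .
\end{align*}
Now use \eqref{equality}, \eqref{stirling} and dominated convergence. Locally uniformly in $x$ and $\bt$,
\begin{equation}\label{pointwise}
\frac{F_{\bt}(z)}{\gamma(z)^{1/p}}\,e^{(\RS(\bh)+\frac12\log\pi d)/q}\longrightarrow\frac{e^{-(\alpha-1)x^2/2}}{\sqrt{\det\Sigma}}\prod_{i=1}^n\frac{e^{\theta_it_i}}{1-\theta_i}.
\end{equation}

Under $\gamma$, the variable $x$ has density $\chi_d$. So the first assertion follows by integrating the $p$-th power of \eqref{pointwise} with $\bt=0$. To justify the limit, note that $F_0^p|z|^{d-1}$ is a log-concave function of $|z|/\sigma_0-\sqrt d$. After normalization it converges pointwise to a Gaussian function. Such a sequence eventually has a common exponential majorant.

The density of $\sum X_i$ is $\E F_{\bT}$. Realize the mixing variables so that they converge almost surely. Then Fatou's lemma, applied to \eqref{pointwise} first in $\bT$ and then in $x$, gives \eqref{reverse}.
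\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
We first show that, uniformly in $\bt\in\R^n$,
\begin{equation}\label{uniform}
\BB(\bh-\bt)\ge\RS^+(\bh)-\sum_i\lambda_it_i-o(1).
\end{equation}
Take any sequence $\bt=\bt^{(d)}$, and let $\lambda'$ be the maximizer in \eqref{RS} for $\bh-\bt$. We may pass to subsequences. If $\lambda'\to\lambda$, then \eqref{uniform} follows from Lemma \ref{local} and the inequality $\RS(\bh-\bt)\ge\RS(\bh)-\sum\lambda_it_i$. If $\lambda'$ stays away from $\lambda$, test the maximum for $\bh-\bt$ at $(\lambda+\lambda')/2$. Strict concavity of $A$ gives
$$\RS(\bh-\bt)\ge\RS(\bh)-\sum_i\lambda_it_i+c'd$$
for some $c'>0$ independent of $d$. Then \eqref{uniform} follows from $\BB\ge\RS$.

By \eqref{mink} and \eqref{uniform}, all radially decreasing summands satisfy
\begin{equation}\label{final}
h_p\Bigl(\sum X_i\Bigr)\ge\RS^+(\bh)-q\sum_i\log\E e^{\theta_iT_i}-o(1),
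\end{equation}
with a uniform error term. Lemma \ref{moment} gives the lower bound in (a). The law of the mixing variable of $w_i$ does not depend on $d$, so \eqref{reverse} gives the matching upper bound.

If $h_p(f_1*\dots*f_n)=\MM(\bh)+o(1)$, apply \eqref{final} to the $f_i^*$. Each of them must approach equality in Lemma \ref{moment}, so $\|f_i^*-w_i\|_1\to0$. For the converse, write a radially decreasing density of entropy $0$ as a function $f(v)$ of $v=V(x)$. Then
$$\Prob(e^{-T}>v)=vf(v)+\int_v^\infty f$$
at points of continuity. So $L^1$ convergence of such densities implies convergence in law of the mixing variables, and \eqref{reverse} completes the proof of (b).

Finally, consider the generalized Gaussian whose support has volume one. In the variable $v$, its density is proportional to $(\frac d2(1-v^{2/d}))^{q-1}$. This increases to $(\log\frac1v)^{q-1}$ on $(0,1)$. The limiting density has entropy $\log\Gamma(q)-(q-1)\log q$, and its moment of order $-\theta$ is $(1-\theta)^{-q}$. Hence the mixing variables converge in law, and by \eqref{TV} the quantity $q\log\E e^{\theta_iT_i}$ converges to its value for the limit law. That value is $\kappa(\lambda_i)-\Delta(\lambda_i)$, where, for $0<\lambda<1$ and $m=q(1-\lambda)/\lambda$,
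\begin{equation}\label{Delta}
\Delta(\lambda)=q^2\log\Bigl(1-\frac\lambda q\Bigr)-q\log(1-\lambda)+\lambda\log\frac{m^q\,\Gamma(m)}{\Gamma(m+q)} .
\end{equation}
The limiting density is not a dilate of the extremal density in Lemma \ref{moment}, so $\Delta>0$. Now (c) follows from \eqref{reverse}, \eqref{final} and (a).
\end{proof}

For $p=n=2$ and $h_1=h_2$ we have $2A(\lambda)=\log\frac{27}{16}$, $\det\Sigma=\frac{64}{81}$ and $\alpha=\frac54$. Also $2\kappa(\frac12)=\log\frac{27}{16}$ and $2\Delta(\frac12)=\log\frac{2187}{2048}$. These values give the formulas stated in the introduction.

\section{Remarks}

\begin{rem}
For equal entropies, the method gives a sharp inequality that holds in every dimension. By Lemma \ref{schur}, $\BB(\bh-\bT)\ge\BB(\bh)-\frac1n\sum T_i$. So \eqref{mink} and Lemma \ref{moment} yield
$$h_p(X_1+\dots+X_n)\ge h_p(U_1+\dots+U_n)-n\kappa(1/n).$$
By Theorem \ref{high} and Lemma \ref{local}, $n\kappa(1/n)$ is the best constant that does not depend on $d$. For example, let $f$ be any density in $L^2(\R^d)$, and let $u$ be the uniform density on a ball with $\|u\|_2=\|f\|_2$. Then
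$$\|f*f\|_2^2\le\tfrac{27}{16}\|u*u\|_2^2,$$
and $27/16$ is the best dimension-free constant.
\end{rem}

\begin{rem}
We have not tried to optimize the constant in Theorem \ref{main}. For identically distributed summands, the limiting loss $n\Delta(1/n)$ is asymptotic to $1/(4pn^2)$ as $n\to\infty$. As $p\to1$ it tends to $\frac12(\log\frac n{n-1}-\frac1n)$, which is about $0.097$ for $n=2$. We do not know whether this last expression bounds the loss for all $d$ and $p$.
\end{rem}

\begin{rem}
Our results do not give a formula for the minimizers in a fixed dimension. They also leave aside the orders $d/(d+2)<p<1$, which were included in the original conjecture of \cite{WM}.
\end{rem}

\begin{thebibliography}{JLPP}

\bibitem[Be]{Be} W. Beckner, \emph{Inequalities in Fourier analysis}, Ann. of Math. \textbf{102} (1975), 159--182.

\bibitem[BC]{BC} S. G. Bobkov and G. P. Chistyakov, \emph{Entropy power inequality for the R\'enyi entropy}, IEEE Trans. Inform. Theory \textbf{61} (2015), 708--714.

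\bibitem[BM]{BM} S. G. Bobkov and A. Marsiglietti, \emph{Variants of the entropy power inequality}, IEEE Trans. Inform. Theory \textbf{63} (2017), 7747--7752.

\bibitem[Bo]{Bo} C. Borell, \emph{Complements of Lyapunov's inequality}, Math. Ann. \textbf{205} (1973), 323--331.

\bibitem[BL]{BL} H. J. Brascamp and E. H. Lieb, \emph{Best constants in Young's inequality, its converse, and its generalization to more than three functions}, Adv. Math. \textbf{20} (1976), 151--173.

\bibitem[CC]{CC} E. A. Carlen and D. Cordero-Erausquin, \emph{Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities}, Geom. Funct. Anal. \textbf{19} (2009), 373--405.

\bibitem[DCT]{DCT} A. Dembo, T. M. Cover and J. A. Thomas, \emph{Information theoretic inequalities}, IEEE Trans. Inform. Theory \textbf{37} (1991), 1501--1518.

\bibitem[JLPP]{JLPP} B. Jaye, G. V. Livshyts, G. Paouris and P. Pivovarov, \emph{Remarks on the R\'enyi entropy of a sum of IID random variables}, arXiv:1904.08038.

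\bibitem[Li]{Li} J. Li, \emph{R\'enyi entropy power inequality and a reverse}, Studia Math. \textbf{242} (2018), 303--319.

\bibitem[LYZ]{LYZ} E. Lutwak, D. Yang and G. Zhang, \emph{Moment-entropy inequalities for a random vector}, IEEE Trans. Inform. Theory \textbf{53} (2007), 1603--1607.

\bibitem[MMX]{MMX} M. Madiman, J. Melbourne and P. Xu, \emph{Rogozin's convolution inequality for locally compact groups}, arXiv:1705.00642.

\bibitem[MOA]{MOA} A. W. Marshall, I. Olkin and B. C. Arnold, \emph{Inequalities: Theory of Majorization and Its Applications}, 2nd ed., Springer, 2011.

\bibitem[RS]{RS} E. Ram and I. Sason, \emph{On R\'enyi entropy power inequalities}, IEEE Trans. Inform. Theory \textbf{62} (2016), 6800--6815.

\bibitem[WM]{WM} L. Wang and M. Madiman, \emph{Beyond the entropy power inequality, via rearrangements}, IEEE Trans. Inform. Theory \textbf{60} (2014), 5116--5137.

\bibitem[WL]{WL} H. Wu and Y. Li, \emph{Dimension-uniform sharpness in R\'enyi entropy power inequalities}, arXiv:2612.24538.

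\bibitem[Yu]{Yu} Y. Yu, \emph{Some stochastic inequalities for weighted sums}, Bernoulli \textbf{17} (2011), 1044--1053.

\end{thebibliography}

\end{document}
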